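\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}

\title{Trefoil Plumbing, One Handle at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We give short proofs of two theorems of Baader and Dehornoy. Their criterion for iterated Hopf plumbing summands follows from one reversible induction step. The trefoil plumbing structure of positive braid knots follows, without that criterion, from a cyclic permutation of the factors of the monodromy.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface with boundary, and let $\phi$ be a diffeomorphism of $\Sigma$ that is the identity on $\partial \Sigma$. The pair $(\Sigma,\phi)$, taken up to isotopy relative to the boundary and orientation-preserving conjugation, is called an open book. To plumb a positive Hopf band along a properly embedded arc $J \subset \Sigma$, one attaches a $1$-handle at the ends of $J$, closes $J$ up through the handle to a circle $\gamma$, and replaces $\phi$ by $D_\gamma \phi$. Here $D_\gamma$ is the right-handed Dehn twist, $\phi$ is extended by the identity, and maps are composed from right to left. The result does not change under isotopies of $J$, during which the ends may slide along the boundary. We call every arc that is isotopic in this sense to the transverse arc of a handle a \emph{cocore} of that handle.

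A \emph{positive $n$-plumbing}, for $n \geq 1$, is a sequence of $n$ positive Hopf plumbings, each but the first along a cocore of the handle attached just before. A \emph{positive trefoil plumbing} is a positive $2$-plumbing. Baader and Dehornoy~\cite{BD} proved the following two theorems about these operations.

\begin{theorem} Let $(\Sigma,\phi)$ be a right-veering open book. It results from some open book by a positive $n$-plumbing, if and only if $\Sigma$ contains a properly embedded arc $I$ whose iterates $I,\phi(I),\ldots,\phi^n(I)$ are homologically independent and can be given pairwise disjoint interiors by isotopies fixing their ends.
\end{theorem}

Independence is understood in $H_1(\Sigma,\partial I)$.\footnote{Equivalently, the $n$ circles $\phi^{k-1}(I) \cup \phi^k(I)$ are independent in $H_1(\Sigma)$. One cannot use $H_1(\Sigma,\partial \Sigma)$, which has rank one for the Hopf band.} The case $n=1$ goes back to Goodman~\cite{Go} (Theorem~4.2) and Etnyre--Li~\cite{EL} (Theorem~3.3). The proof in~\cite{BD} treats the two implications separately, and each involves the action of a chain of $n$ Dehn twists on the arcs. We use the same twists, but observe that removing one Hopf band, as Etnyre and Li do, leaves a configuration of the same kind with one arc less. Both implications then reduce to the action of a single twist on a single arc. The argument also yields a criterion for arbitrary open books, with no homological condition (Proposition~1).

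\begin{theorem} The open book of every positive braid knot results from $(D^2,\mathrm{Id})$ by a finite sequence of positive trefoil plumbings.
\end{theorem}

The main simplification concerns this theorem. In~\cite{BD}, one finds a square $\sigma_m^2$ in the braid, brings the word into a special form, and follows a curve through the monodromy, column by column. One then applies Theorem~1, using that products of right-handed twists are right-veering~\cite{HKM}. We keep only the first of these steps. Once the factors of the monodromy are permuted cyclically so that the $m$-th column acts last, the square is a trefoil plumbing by definition, and no image of a curve or arc has to be computed.

The ingredients have precedents. Reordering a product by conjugation is Steinberg's device for Coxeter elements~\cite{Ste}. Baader, Lewark and Liechti~\cite{BLL} apply it to monodromies of positive braids and checkerboard graphs, and use it to deplumb single Hopf bands. That the removal of one crossing is a Hopf deplumbing follows from Proposition~5.1 of Goda--Hirasawa--Yamamoto~\cite{GHY}; for two adjacent crossings, see also Feller--Lewark--Lobb~\cite{FLL}. What we add is that one conjugation serves all the crossings of a power $\sigma_m^n$, and displays the successive plumbing arcs as cocores. None of these deplumbing results is assumed below.

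Theorem~1 is proved in Section~2. Theorem~2 is proved in Sections~3 and~4, which do not depend on Section~2.

\section{Fans and positive $n$-plumbing}

We write $I \simeq J$ if two arcs are isotopic with fixed ends, or equivalently~\cite{Ep}, homotopic with fixed ends. At a boundary point, left and right refer to an observer looking into the surface. The map $\phi$ is \emph{right-veering}~\cite{HKM} if for every arc $I$ with $\phi(I) \not\simeq I$, the arc $\phi(I)$, put in minimal position with $I$, leaves both ends to the right of $I$.

A \emph{fan} in $(\Sigma,\phi)$ is a sequence of arcs $I_0,\ldots,I_n$ with common ends $p,q$, such that
\begin{enumerate}
\item[(i)] the arcs have disjoint interiors, and leave both $p$ and $q$ in the given order from left to right;
\item[(ii)] $\phi(I_{k-1}) \simeq I_k$ for $1 \leq k \leq n$.
\end{enumerate}
In particular, a single arc is a fan.

\begin{proposition} Let $(\Sigma,\phi)$ be any open book, and let $n \geq 1$.
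\begin{enumerate}
\item[(a)] If it contains a fan $I_0,\ldots,I_n$, then it results from a positive $n$-plumbing whose last handle has cocore $I_0$.
\item[(b)] If it results from a positive $n$-plumbing, then it contains a homologically independent fan $I_0,\ldots,I_n$, where $I_0$ is a cocore of the last handle.
\end{enumerate}
\end{proposition}

\begin{proof} The idea is that the diagonal of a handle serves both as a core and as a cocore. Given arcs satisfying~(i), thicken $I_0$ to a thin quadrilateral $h$ with diagonal $I_0$, whose short sides are intervals of $\partial \Sigma$ extending to the left from $p$ and from $q$. In a chart $\R \times [0,1]$ with $I_0=\{0\} \times [0,1]$, its corners are
$$(-\varepsilon,0), \quad p=(0,0), \quad (\varepsilon,1), \quad q=(0,1).$$
Then $h$ is a handle with cocore $I_0$, attached along its long sides to $\Sigma'=\overline{\Sigma \setminus h}$. The surface $\Sigma'$ contains $I_1,\ldots,I_n$. It is connected, since $I_1$ joins the two long sides.

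Let $\gamma$ be the circle $I_0 \cup I_1$ with its corners at $p$ and $q$ rounded off. We claim that
\begin{equation}\label{twist}
D_\gamma(I_0) \simeq I_1, \qquad D_\gamma(I_k) \simeq I_k \quad (2 \leq k \leq n).
\end{equation}
By~(i), the circle $\gamma$ misses $I_2,\ldots,I_n$, which gives the second formula. After a small perturbation, $\gamma$ crosses $I_0$ once. Starting from $p$, the arc $D_\gamma(I_0)$ turns right at the crossing, returns along $I_0$ towards $p$, follows $I_1$ towards $q$, returns along $I_0$ to the crossing, and continues to $q$. Cancelling the two backtracks leaves $I_1$.

We now prove both statements by induction on $n$.

\smallskip
\noindent
(a) Set $\phi'=D_\gamma^{-1} \phi$. By~(ii) and~\eqref{twist},
\begin{equation}\label{short}
\phi'(I_0) \simeq I_0, \qquad \phi'(I_{k-1}) \simeq I_k \quad (2 \leq k \leq n).
\end{equation}
The first formula lets us isotope $\phi'$ to be the identity on $h$. Thus $(\Sigma,\phi)$ results from $(\Sigma',\phi')$ by a positive Hopf plumbing along $I_1$, which settles the case $n=1$. The second formula also holds in $\Sigma'$, since $\pi_1(\Sigma')$ injects into $\pi_1(\Sigma)$. Hence $I_1,\ldots,I_n$ is a fan in $(\Sigma',\phi')$. For $n>1$, induction shows that $(\Sigma',\phi')$ results from a positive $(n-1)$-plumbing whose last handle has cocore $I_1$, as required.

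\smallskip
\noindent
(b) Let $(\Sigma',\phi')$ be the open book before the last Hopf plumbing. It contains an independent fan $I_1,\ldots,I_n$ such that this plumbing is along~$I_1$. For $n>1$ this is the induction hypothesis. For $n=1$ take the plumbing arc, which is independent because its boundary $q-p$ is non-zero.

Attach the last handle $h$ immediately to the left of the ends $p,q$ of $I_1$, and let $I_0$ be its diagonal from $p$ to $q$. This is the configuration described above, with $\phi=D_\gamma \phi'$. Now~\eqref{short} holds, and~\eqref{twist} turns it into~(ii). The fan $I_0,\ldots,I_n$ is independent, since $\Sigma$ deformation retracts onto $\Sigma' \cup I_0$, so that
\[
H_1(\Sigma,\{p,q\})=H_1(\Sigma',\{p,q\}) \oplus \Z [I_0]. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~1] One implication is Proposition~1(b), with $I=I_0$. For the other, choose arcs $I_k \simeq \phi^k(I)$, $0 \leq k \leq n$, with disjoint interiors. Independence gives $I_k \not\simeq I_{k-1}$. As $\phi$ is right-veering, $I_k$ leaves both ends to the right of $I_{k-1}$. So the arcs form a fan, and Proposition~1(a) applies.
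\end{proof}

\begin{remark} The proof shows that homological independence in Theorem~1 can be replaced by the single condition $\phi(I) \not\simeq I$.
\end{remark}

\section{The monodromy of positive braids}

Let $w$ be a positive word in the braid generators $\sigma_1,\ldots,\sigma_l$, read from top to bottom, in which every generator occurs. The standard Seifert surface $\Sigma(w)$ of its closure consists of $l+1$ discs and, for each letter $\sigma_k$, a half-twisted band between the discs $k$ and $k+1$. These bands form the $k$-th \emph{column}. Two successive bands of a column determine a \emph{rectangle}, the simple closed curve that runs once through each of them and through no other band. If $R_1,\ldots,R_r$ are the rectangles of the $k$-th column, from top to bottom, we set
$$\phi_k=D_{R_1} D_{R_2} \cdots D_{R_r}.$$
This is the identity if the column has only one band.

We use two classical facts. The first is Stallings' theorem~\cite{St} that $\Sigma(w)$ is a fibre surface with monodromy
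$$\phi_1 \phi_2 \cdots \phi_l;$$
for this form of it, see~\cite{De} or Section~5 of~\cite{BLL}. The second is that the fibre surface of a fibred knot is unique up to isotopy (see e.g.~\cite{EdL}), so that its open book depends only on the oriented knot.

\begin{proposition} Let $w$ be a positive word in which every generator occurs, let $1 \leq m \leq l$ and $n \geq 1$. Then the open book of $\sigma_m^n w$ results from that of $w$ by a positive $n$-plumbing.
\end{proposition}

\begin{proof} For each of the words $v=w, \sigma_m w, \ldots, \sigma_m^n w$, replace the monodromy by its conjugate
$$\psi_v=(\phi_m \cdots \phi_l)(\phi_1 \cdots \phi_{m-1}).$$
This does not change the open book.

The surface $\Sigma(\sigma_m v)$ is $\Sigma(v)$ with one new band $b$. It has one new rectangle $R$, which runs once through $b$ and is the top rectangle of the $m$-th column. Therefore
$$\psi_{\sigma_m v}=D_R \, \psi_v.$$
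By definition, this is a positive Hopf plumbing along $J=R \cap \Sigma(v)$.

In every step but the first, $v$ itself begins with $\sigma_m$, and $J$ runs through the band $b'$ attached in the previous step. No band is attached between $b$ and $b'$. So we can slide the ends of $J$ down along $\partial \Sigma(v)$ to the two upper corners of $b'$, and push $J$ into $b'$. The two free sides of $b'$ are the two strands of a crossing, and one of them starts at each upper corner. Thus $J$ joins the two free sides of $b'$, and is a cocore of $b'$.
\end{proof}

\section{The plumbing structure of positive braid knots}

It remains to find a square. The following lemma is well known, see Van Buskirk~\cite{VB} and Franks--Williams~\cite{FW}. We include the usual proof, a version of which appears in~\cite{BD}, phrased as an extremal argument so that no Markov moves are needed.

\begin{lemma} A positive word in $\sigma_1,\ldots,\sigma_l$ with more than $l$ letters can be turned into a positive word $\sigma_m^2 v$ of the same length, by braid relations and cyclic permutations.
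\end{lemma}

\begin{proof} These moves preserve the length. Among the finitely many words they produce, take one with the largest sum of indices, and read it cyclically. Call a subword $\sigma_m u \sigma_m$ a \emph{gap} if $u$ contains neither $\sigma_{m-1}$ nor $\sigma_m$. A gap exists. Indeed, some generator is repeated; let $\sigma_m$ be the one of least index. Its occurrences cut the cyclic word into at least two pieces, and at most one piece contains $\sigma_{m-1}$.

Now take a gap $\sigma_m u \sigma_m$ with $m$ maximal. Then $u$ contains $\sigma_{m+1}$ at most once, since two successive occurrences would bound a gap. All other letters of $u$ commute with $\sigma_m$. Moving the two letters $\sigma_m$ towards each other, we obtain $\sigma_m^2$ or $\sigma_m \sigma_{m+1} \sigma_m$. The latter is impossible, since replacing it by $\sigma_{m+1} \sigma_m \sigma_{m+1}$ would raise the sum of indices.
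\end{proof}

\begin{proof}[Proof of Theorem~2] Let $w$ be a positive word in $\sigma_1,\ldots,\sigma_l$ whose closure is a knot. Then every generator occurs in $w$. We use induction on the length of $w$. If the length is $l$, then $\Sigma(w)$ is a disc and the open book is $(D^2,\mathrm{Id})$. Otherwise, Lemma~1 lets us assume $w=\sigma_m^2 v$, without changing the knot or the length. The words $v$ and $w$ induce the same permutation of the strands, so the closure of $v$ is a knot. By induction, its open book is an iterated positive trefoil plumbing. By Proposition~2 with $n=2$, one more positive trefoil plumbing gives the open book of $w$.
\end{proof}

\begin{remark} Carried out on an embedded disc in $S^3$, the same plumbings produce a fibre surface with the open book of $w$. An open book determines its fibre surface in $S^3$ up to isotopy, so Theorem~2 holds for the embedded surface $\Sigma(w)$ as well.
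\end{remark}

\end{document}
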